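\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Wb}{\overline{W}}
\newcommand{\SPM}[2]{\left(#1;#2\right)}
\renewcommand{\O}{\mathcal{O}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\mspan}{span}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
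\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}{Example}[section]

\begin{document}
\title{A Classification of the Flat Limits of Stationary Gaussian Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When the length-scale of a Gaussian process (GP) prior is sent to infinity and its variance is raised at a suitable speed, GP regression can converge to a non-trivial method. Barthelm\'e, Amblard, Tremblay and Usevich identified this ``flat limit'' as polynomial or polyharmonic spline regression, for radial kernels with an analytic profile and variances that grow like an integer power of the length-scale. They left non-analytic kernels open.

We give necessary and sufficient conditions for a flat limit to exist, and we compute the limit. The result covers every continuous stationary kernel of infinite rank, in any dimension, with any growth of the variance. A spline term appears exactly when the spectral measure is regularly varying and the variance is matched to its tail. All other limits are polynomial models.

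The proof works with the spectral measure and needs no perturbation theory. Among its consequences, every Mat\'ern kernel has a spline limit, whose exact rate of convergence we determine. Products of Mat\'ern kernels tend to additive splines, and some kernels with the same Sobolev space as a Mat\'ern kernel have no smoothing-spline limit at all. The limits carry over to log-concave likelihoods.
\end{abstract}

A stationary GP prior usually comes with two hyperparameters. Its covariance is $\gamma\,\kappa(\eps(x-y))$, where $1/\eps$ is a length-scale and $\gamma$ is a gain. The flat limit is the regime $\eps\to0$, with the data held fixed. Its study began with noiseless interpolation, where the gain plays no role. Driscoll \& Fornberg \cite{DF} found that smooth kernels yield polynomial interpolants (see \cite{LYY} for several variables). For kernels of finite smoothness, sufficient conditions for convergence to polyharmonic spline interpolants were given in \cite{Song} and \cite{LMY}.

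With noisy data the gain matters, and so does the predictive variance. The work closest to ours is that of Barthelm\'e, Amblard, Tremblay \& Usevich \cite{BATU}. They assume that $\kappa(x)$ is an analytic function of $|x|$ near $0$ and that $\gamma=\eps^{-p}$ with $p$ an integer. Their main result (theorems 4.2 and 6.2 there) is that the predictive distributions converge to those of a polynomial model, or of a spline model with kernel $\pm|x-y|^{2r-1}$. It rests on the analytic perturbation theory of \cite{BU}. That theory has since been extended to non-unisolvent designs \cite{UB}, still for matrices that are analytic in $\eps$. Analyticity excludes all Mat\'ern kernels except those of half-integer smoothness, and \cite[\S8.7]{BATU} raises the problem of removing it. Splines are the expected answer for Mat\'ern kernels: their closeness to thin-plate splines is familiar, and is used in \cite{GO} to build preconditioners.

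Here we ask for exactly which pairs $(\kappa,\gamma)$ a flat limit exists. Our findings are these:
\begin{enumerate}
\item Existence is equivalent to three explicit conditions on the gain and the spectral measure, and the limit is given by a formula (theorem \ref{thm:main}). We assume neither isotropy, nor smoothness, nor a spectral density, and the gain is an arbitrary function of $\eps$.
\item For isotropic kernels there are only four kinds of limit (theorem \ref{thm:iso}). Smoothness alone does not decide whether a spline is among them (example \ref{ex:osc}).
\item Other kernels produce limits that are absent from \cite{BATU}, such as additive splines and regression on harmonic polynomials.
\item For a Mat\'ern kernel of smoothness $s$, the distance to the spline limit has exact order $\eps^{2\dist(s,\ZZ)}$, or $1/\log(1/\eps)$ if $s$ is an integer. The $\O(\eps)$ rate of \cite{BATU} therefore holds only at half-integers.
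\item The limits hold for log-concave likelihoods. An extension to non-Gaussian likelihoods is sketched, without a full proof, in \cite[\S8.5]{BATU}.
\end{enumerate}

Table \ref{tab:matern} shows what the results say about one non-analytic kernel. For this kernel, \cite[\S8.7]{BATU} suggests a gain of order $1/(\eps^2|\log\eps|)$. That gain gives ridge regression, and the thin-plate spline appears at order $\eps^{-2}$.

\begin{table}[ht]
\centering
\begin{tabular}{ll}
\hline
Gain & Limit of GP regression\\
\hline
$\gamma\to c$ & penalised constant\\
$1\ll\gamma\ll 1/(\eps^2|\log\eps|)$ & unpenalised constant\\
$\gamma\sim c/(\eps^2|\log\eps|)$ & linear regression, ridge penalty on the slopes\\
$1/(\eps^2|\log\eps|)\ll\gamma\ll\eps^{-2}$ & unpenalised linear regression\\
$\gamma\sim c\,\eps^{-2}$ & thin-plate smoothing spline\\
$\gamma\gg\eps^{-2}$ & thin-plate interpolation (predictive mean only)\\
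\hline
\end{tabular}
\caption{The Mat\'ern kernel of smoothness $1$ in the plane; $c$ is a positive constant.}
\label{tab:matern}
\end{table}

Several ingredients are borrowed. The splines we obtain are the self-similar intrinsic random fields of Matheron and Dobrushin \cite{Matheron,Dobrushin}, which are known to arise as scaling limits of \emph{increments} \cite{Dobrushin,SSH}. Prediction also involves the diverging polynomial part of the process, and controlling that part is most of our work. Truncated moments and regular variation are used as in the theory of domains of attraction of stable laws \cite[ch.~XVII]{Feller}, and self-similarity is obtained by Lamperti's argument \cite{Lamperti}. Prediction-equivalence comes from \cite{BATU}, and Schur complements of Wronskians from \cite{BU}.

\subsubsection*{Organisation of the paper}

Sections \ref{sec:background} and \ref{sec:spm} fix notation. Section \ref{sec:equiv} turns convergence of predictions into a statement about covariances. The isotropic result is the easiest to read and comes first, in section \ref{sec:iso}. Section \ref{sec:practical} deals with rates and likelihoods, and section \ref{sec:general} contains the general theorem. The longer proofs are in the appendix.

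\section{Background on stationary kernels}
\label{sec:background}

Throughout, $\kappa:\R^d\to\R$ is continuous and positive semi-definite. By Bochner's theorem $\kappa(x)=\int e^{i\omega\cdot x}d\mu(\omega)$ for a finite symmetric measure $\mu$. Our only standing assumption is that \emph{$\mu$ has infinite support}, i.e.\ that $\kappa$ is not a trigonometric polynomial. We set $k_\eps(x,y)=\kappa(\eps(x-y))$. A \emph{gain} is any positive function $\gamma=\gamma(\eps)$. The space of polynomials of degree at most $m$ is $\PP_m$, with $\PP_{-1}=\{0\}$.

\subsection{Functionals and their variances}

A \emph{functional} is a finite real combination $\lambda=\sum\lambda_x\delta_x$ of point evaluations. For a function $v$ and a kernel $l$ we write
\[
\lambda(v)=\sum\lambda_xv(x),\qquad l[\lambda]=\sum\lambda_x\lambda_y\,l(x,y),\qquad \hat\lambda(\omega)=\sum\lambda_xe^{i\omega\cdot x}.
\]
The notation $\lambda\perp\V$ means that $\lambda(v)=0$ for all $v\in\V$. The notation $\lambda_n\to\lambda$ means that the supports lie in one finite set and the coefficients converge.

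Let $\mu_\eps$ be the image of $\gamma\mu$ under $\omega\mapsto\eps\omega$, so that $\gamma k_\eps[\lambda]=\int|\hat\lambda|^2d\mu_\eps$. We need the tail and the truncated moments of $\mu$, and a combination of the two:
\begin{gather*}
G(T)=\mu\{|\omega|>T\},\qquad U_j(T)=\int_{|\omega|\le T}|\omega|^{2j}d\mu,\\
a_j(\eps)=\int\min(1,|\eps\omega|)^{2j}d\mu=\eps^{2j}U_j(1/\eps)+G(1/\eps).
\end{gather*}
If $\lambda\perp\PP_{j-1}$, then $\hat\lambda$ is bounded and is $\O(|\omega|^j)$ at the origin. Hence
\begin{equation}\label{eq:upper}
\gamma k_\eps[\lambda]\le C_\lambda\,\gamma a_j(\eps)\qquad(\lambda\perp\PP_{j-1}).
\end{equation}

\subsection{Truncated Wronskians}

Let $\psi_\alpha(\omega)=(i\omega)^\alpha/\alpha!$, so that $e^{i\omega\cdot x}=\sum_\alpha x^\alpha\psi_\alpha(\omega)$. Let $\EE_j$ be the real span of the $\psi_\alpha$ with $|\alpha|\le j$, and let $\langle\phi,\phi'\rangle_T=\int_{|\omega|\le T}\phi\overline{\phi'}\,d\mu$. Since $\mu$ is symmetric, $\langle\psi_\alpha,\psi_\beta\rangle_T$ is real, and it vanishes when $|\alpha|+|\beta|$ is odd. For $T=\infty$ these numbers, when they exist, form the Wronskian matrix of \cite{BU,BATU}, that is, the Taylor coefficients of $\kappa(x-y)$.

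We define a symmetric matrix $\Wb_j(T)$, indexed by the multi-indices of degree $j$, by
\[
h^\top\Wb_j(T)\,h=\min_{\phi\in\EE_{j-1}}\Big\|\sum_{|\alpha|=j}h_\alpha\psi_\alpha-\phi\Big\|_T^2 .
\]
This is a Schur complement of the truncated Wronskian, and it exists for every kernel. If $U_j(\infty)<\infty$ we write $\Wb_j=\Wb_j(\infty)$. We put $x_{[j]}=(x^\alpha)_{|\alpha|=j}$, and identify a vector $h$ with the homogeneous polynomial $h^\top x_{[j]}$.

\subsection{Regular variation}

The tail $G$ is \emph{regularly varying with exponent $2s>0$} if it is positive and $G(rT)/G(T)\to r^{-2s}$ as $T\to\infty$, for all $r>0$. In that case $G(T)=T^{-2s+o(1)}$, and Karamata's theorem \cite[\S1.5]{BGT} gives
\begin{equation}\label{eq:karamata}
\int_0^Tt^{q-1}G(t)\,dt\sim\frac{T^qG(T)}{q-2s}\qquad(q>2s).
\end{equation}
The measure $\mu$ is \emph{regularly varying with exponent $2s>0$ and angular measure $\Theta$} if $G$ is positive and, on every set $\{|\omega|>\delta\}$ with $\delta>0$,
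\[
\mu(T\,\cdot)/G(T)\ \longrightarrow\ 2s\,r^{-2s-1}dr\,d\Theta(\theta)\quad\text{weakly as }T\to\infty .
\]
Here $\omega=r\theta$, and $\Theta$ is a probability measure on the unit sphere \cite[ch.~6]{Resnick}. For isotropic $\mu$ this amounts to regular variation of $G$, and $\Theta$ is uniform.

\section{Semi-parametric models}
\label{sec:spm}

Flat limits are improper priors, in which some functions carry no penalty. We describe them in the notation of \cite{BATU}.

\begin{definition}
A semi-parametric model (SPM) is a pair $\SPM{l}{\V}$, where $\V$ is a finite-dimensional space of continuous functions on $\R^d$, and $l$ is a continuous symmetric kernel such that $l[\lambda]\ge0$ for all $\lambda\perp\V$. A finite set $\X$ is unisolvent if no non-zero element of $\V$ vanishes on $\X$.
\end{definition}

Suppose that data $\mathbf y$ are observed on a unisolvent set $\X$, with independent Gaussian noise of variance $\sigma^2>0$. Regard $w\in\R^\X$ as a functional. The predictive variance at $x$ is
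\begin{equation}\label{eq:kriging}
\Var(x)=\min\big\{\,l[\delta_x-w]+\sigma^2|w|^2\ :\ w\in\R^\X,\ \delta_x-w\perp\V\,\big\},
\end{equation}
and the predictive mean is $w^\top\mathbf y$, where $w$ is the minimiser. We call $w$ the vector of \emph{weights}. Note that $l$ matters only through the values $l[\lambda]$ for $\lambda\perp\V$. Ordinary GP regression is the case $\V=\{0\}$, in which every finite set is unisolvent, the empty set included.

Let $v(x)$ be a column vector of basis functions of $\V$, let $V$ have rows $v(x_i)^\top$ for $x_i\in\X$, and let $L$ be the matrix of $l$ on $\X$. Introducing a Lagrange multiplier $b$ gives the usual formulas:
\begin{equation}\label{eq:saddle}
\begin{pmatrix}L+\sigma^2I&V\\V^\top&0\end{pmatrix}\begin{pmatrix}w\\b\end{pmatrix}=\begin{pmatrix}l(\X,x)\\v(x)\end{pmatrix},\qquad
\Var(x)=l(x,x)-w^\top l(\X,x)-b^\top v(x).
\end{equation}
The matrix is invertible, because $V$ is injective and $L+\sigma^2I$ is positive definite on $\ker V^\top$.

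Our spline models are built from the following functions of $t\in\R$, where $s>0$:
\begin{equation}\label{eq:phi}
\varphi_s(t)=-\frac{\pi\,|t|^{2s}}{2\,\Gamma(2s)\sin\pi s}\quad(s\notin\ZZ),\qquad
\varphi_s(t)=\frac{(-1)^{s+1}\,t^{2s}\log|t|}{\Gamma(2s)}\quad(s\in\ZZ).
\end{equation}
The SPM $\SPM{\varphi_s(|x-y|)}{\PP_{\lfloor s\rfloor}}$ is polyharmonic spline regression, possibly of fractional order \cite{Wahba,Wendland}. For $s=1$ and $d=2$ it is the thin-plate spline.

\section{Asymptotic prediction-equivalence}
\label{sec:equiv}

\begin{definition}\label{def:limit}
For covariance kernels $k_n$, we write $k_n\rightsquigarrow\SPM{l}{\V}$ if the predictive means and variances under $k_n$ converge to those of $\SPM{l}{\V}$, for every $\X$ unisolvent for $\V$ and all $x$, $\mathbf y$ and $\sigma^2>0$. We say that $\gamma k_\eps$ has flat limit $\SPM{l}{\V}$ if this holds along every sequence $\eps_n\to0$.
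\end{definition}

This is definition 4.1 of \cite{BATU} on the domain $\R^d$, with $o(1)$ in place of $\O(\eps)$. Proposition \ref{prop:rate} shows that the change cannot be avoided.

It is convenient to condition on just enough points to identify $\V$. Fix a unisolvent set $\Z$ with $\dim\V$ points. Let $u=(u_z)_{z\in\Z}$ be the Lagrange basis of $\V$ on $\Z$, and let $\pi_x=\delta_x-\sum_zu_z(x)\delta_z$, so that $\pi_x\perp\V$. Let $l_\Z(x,y)$ be the result of applying $\pi_x$ and $\pi_y$ to the two arguments of $l$. This is a continuous positive semi-definite kernel, and $l_\Z[\lambda]=l[\lambda]$ for $\lambda\perp\V$. Given $k_n$, let $K_n$ be its matrix on $\Z$. When $K_n$ is invertible, put
\[
u_n(x)=K_n^{-1}k_n(\Z,x),\qquad c_n(x,y)=k_n(x,y)-u_n(x)^\top K_nu_n(y).
\]
These are the weights and the conditional covariance given noiseless values on $\Z$.

\begin{lemma}\label{lem:criterion}
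The following are equivalent.
\begin{enumerate}[(a)]
\item $k_n\rightsquigarrow\SPM{l}{\V}$.
\item $K_n$ is invertible for large $n$, $K_n^{-1}\to0$, and $u_n\to u$, $c_n\to l_\Z$ pointwise.
\item For large $n$ one can write $k_n(x,y)=v_n(x)^\top A_nv_n(y)+l_n(x,y)$, where $A_n$ is positive definite, $A_n^{-1}\to0$, $v_n$ tends pointwise to a basis of $\V$, and $l_n$ tends pointwise to a kernel $l'$ with $l'[\lambda]=l[\lambda]$ for all $\lambda\perp\V$.
\end{enumerate}
\end{lemma}

\begin{proof}
(b) is a special case of (c). That (c) implies (a) is a version of the classical diffuse-prior limit \cite{Wahba}. Let $w$ be the weights under $k_n$, and put $b=A_n(V_n^\top w-v_n(x))$. The usual GP formulas become
\begin{equation}\label{eq:saddle-n}
\begin{gathered}
\begin{pmatrix}L_n+\sigma^2I&V_n\\V_n^\top&-A_n^{-1}\end{pmatrix}\begin{pmatrix}w\\b\end{pmatrix}=\begin{pmatrix}l_n(\X,x)\\v_n(x)\end{pmatrix},\\
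\Var(x)=l_n(x,x)-w^\top l_n(\X,x)-b^\top v_n(x).
\end{gathered}
\end{equation}
This system tends to the invertible system \eqref{eq:saddle} for $l'$, which proves (a).

Now assume (a), and take $\X=\Z$ and $\sigma=1$. In the limit model the weights at $x$ are $u(x)$ and the variance is $R(x,x)$, where $R(x,y)=l_\Z(x,y)+u(x)^\top u(y)$. Letting $x$ run over $\Z$ gives $(K_n+I)^{-1}K_n\to I$, so $K_n^{-1}$ exists for large $n$ and tends to $0$. Under $k_n$ the weights and the posterior covariance are
\begin{equation}\label{eq:onZ}
(I+K_n^{-1})^{-1}u_n(x),\qquad R_n(x,y)=c_n(x,y)+u_n(x)^\top(I+K_n^{-1})^{-1}u_n(y).
\end{equation}
Hence $u_n\to u$, and $R_n(x,x)\to R(x,x)$.

Next take $\X=\Z\cup\{y\}$ with $y\notin\Z$. Under $k_n$, the weight of $y$ in the prediction at $x$ is $R_n(x,y)/(R_n(y,y)+1)$. In the limit model it is the number $t$ that minimises $l[\pi_x-t\pi_y]+|u(x)-tu(y)|^2+t^2$, namely $R(x,y)/(R(y,y)+1)$. So $R_n(x,y)\to R(x,y)$, and $c_n(x,y)\to l_\Z(x,y)$. For $y\in\Z$ both $c_n(x,y)$ and $l_\Z(x,y)$ vanish.
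\end{proof}

The next lemma says that the variances of functionals $\Gamma$-converge, in the sense of \cite{DalMaso}.

\begin{lemma}\label{lem:gamma}
Suppose that $k_n\rightsquigarrow\SPM{l}{\V}$.
\begin{enumerate}[(a)]
\item Let $\lambda_n\to\lambda$. If $\lambda\perp\V$ then $\liminf k_n[\lambda_n]\ge l[\lambda]$. Otherwise $k_n[\lambda_n]\to\infty$.
\item If $\lambda\perp\V$, there are $\lambda_n\to\lambda$ with $k_n[\lambda_n]\to l[\lambda]$.
\end{enumerate}
In particular the sequence $(k_n)$ determines $\V$, and the values $l[\lambda]$ for $\lambda\perp\V$.
\end{lemma}

\begin{proof}
We have $k_n[\lambda_n]=\lambda_n(u_n)^\top K_n\lambda_n(u_n)+c_n[\lambda_n]$. By lemma \ref{lem:criterion}, the second term tends to $l_\Z[\lambda]$. The first is non-negative, and it tends to infinity if $\lambda(u)\ne0$. For (b), take $\lambda_n=\lambda-\sum_z\lambda(u_{n,z})\delta_z$, for which $k_n[\lambda_n]=c_n[\lambda]$.
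\end{proof}

\section{Main result in the isotropic case}
\label{sec:iso}

By eq.~\eqref{eq:upper}, $\gamma a_j$ bounds the prior variance that is left once polynomials of degree less than $j$ are removed. For isotropic kernels these numbers and the tail $G$ decide which kind of limit occurs.

\begin{theorem}\label{thm:iso}
Let $\kappa$ be isotropic, with a spectral measure that is not carried by finitely many spheres, and let $\gamma$ be any gain. Then $\gamma k_\eps$ has a flat limit $\SPM{l}{\V}$ if and only if one of four cases occurs.
\begin{enumerate}
\item $\gamma\to0$. Then $l=0$ and $\V=\{0\}$.
\item For some $m\ge0$, $\gamma a_m\to\infty$ and $\gamma a_{m+1}\to0$. Then $l=0$ and $\V=\PP_m$ (unpenalised polynomial regression).
\item For some $m\ge0$, $\gamma a_m\to c\in(0,\infty)$ and $\gamma a_{m+1}\to0$. Then $\V=\PP_{m-1}$, and $l$ is a positive multiple of $x_{[m]}^\top\Wb_my_{[m]}$ if $U_m(\infty)<\infty$, and of $(-1)^m|x-y|^{2m}$ otherwise (penalised polynomial regression).
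\item $G$ is regularly varying with exponent $2s>0$, and $\gamma G(1/\eps)\to c\in(0,\infty)$. Then $\V=\PP_{\lfloor s\rfloor}$, and $l$ is a positive multiple of $\varphi_s(|x-y|)$ (spline regression).
\end{enumerate}
\end{theorem}

\begin{proof}
Appendix \ref{app:iso} deduces this from theorem \ref{thm:main}, which also gives the constants and covers measures carried by finitely many spheres.
\end{proof}

\begin{remark}[Larger gains]\label{rem:interp}
In case 4, multiply the gain by a factor that tends to infinity. For the weights, this is the same as letting $\sigma^2\to0$ in eq.~\eqref{eq:saddle-n}. The limiting matrix is still invertible, since $l[\lambda]$ is a positive multiple of $\int|\hat\lambda|^2|\omega|^{-2s-d}d\omega$ for $\lambda\perp\V$ (lemma \ref{lem:spline}). So the predictive mean tends to the spline interpolant on every unisolvent set. This extends the case $p>2r-1$ of \cite{BATU}.
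\end{remark}

\begin{example}[Mat\'ern kernels]\label{ex:matern}
The Mat\'ern kernel of smoothness $s>0$ is a multiple of $|x|^s\mathcal K_s(|x|)$, where $\mathcal K_s$ is a modified Bessel function. We normalise it to have spectral density $(1+|\omega|^2)^{-s-d/2}$ \cite{Stein}. Up to positive constants, $G(T)\sim T^{-2s}$, and $a_j$ is asymptotic to $\eps^{2j}$, $\eps^{2s}|\log\eps|$ or $\eps^{2s}$ according as $j<s$, $j=s$ or $j>s$. The gain $\eps^{-2s}$ therefore gives the spline with kernel $\varphi_s$, for every $s$. The splines of \cite{BATU} are those with $s=r-\frac12$. Taking $s=1$ gives table \ref{tab:matern}.
\end{example}

\begin{example}[No spline limit]\label{ex:osc}
Multiply the Mat\'ern density by $2+\sin\log(1+|\omega|)$. This factor lies in $[1,3]$, so the reproducing kernel Hilbert space is the same Sobolev space as before. However, up to a positive constant,
\[
T^{2s}G(T)=\frac1s+\operatorname{Im}\frac{e^{i\log T}}{2s-i}+o(1).
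\]
Thus $G(e^\pi T)/G(T)$ does not converge, and case 4 is excluded. Whatever the gain, a flat limit of this kernel is a polynomial model.
\end{example}

\section{Rates of convergence and non-Gaussian likelihoods}
\label{sec:practical}

\subsection{The exact rate for Mat\'ern kernels}

Before replacing a long-range GP by its limit, one would like to know how far apart they are. For Mat\'ern kernels the answer depends on the fractional part of $s$, and convergence is slowest at the integers.

\begin{proposition}\label{prop:rate}
Let $\kappa$ be the Mat\'ern kernel of smoothness $s$, let $\gamma=\eps^{-2s}$, and put
\[
\rho(\eps)=\eps^{2\dist(s,\ZZ)}\quad(s\notin\ZZ),\qquad\rho(\eps)=1/\log(1/\eps)\quad(s\in\ZZ).
\]
For every unisolvent $\X$, every $x$ and every $\sigma^2>0$, the weights and the predictive variance differ from their limits by $\O(\rho)$.

This order is attained. Let $\X=\Z$ be any minimal unisolvent set, and let $\sigma=1$. There are a point $x$ and a constant $c>0$ such that, for all small $\eps$, the largest of these differences over the prediction points $\Z\cup\{x\}$ is at least $c\rho(\eps)$.
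\end{proposition}

\begin{proof}
See appendix \ref{app:rate}.
\end{proof}

\subsection{Log-concave likelihoods}

Definition \ref{def:limit} refers to Gaussian noise, but lemma \ref{lem:criterion}(b) involves only the prior, so it applies to other likelihoods too. As a prior, $\SPM{l}{\V}$ is the law of $f=u^\top\beta+g$, where $\beta$ has Lebesgue measure and $g$ is a centred GP with covariance $l_\Z$.

\begin{proposition}\label{prop:likelihood}
Suppose that $k_n\rightsquigarrow\SPM{l}{\V}$, and let $\X$ be unisolvent. Let the likelihood be $\exp(-\Phi(f|_\X))$, where $\Phi:\R^\X\to\R$ is convex and $\Phi(v|_\X)\to\infty$ as $v\to\infty$ in $\V$. Then the posterior under $\SPM{l}{\V}$ is proper. The finite-dimensional posterior distributions under $k_n$ converge to it, together with all their moments.
\end{proposition}

\begin{proof}
Choose $\Z\subset\X$. Under $k_n$ we have $f=u_n^\top\beta+g$, where $\beta\sim N(0,K_n)$ and $g$ is an independent GP with covariance $c_n$. Write $\Phi_n(\beta,g)=\Phi((u_n^\top\beta+g)|_\X)$, and let $|g|$ be the norm of $g|_\X$.

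Choose $R$ such that $\Phi((u^\top\beta)|_\X)\ge\Phi(0)+2$ for $|\beta|=R$. By continuity there is $\eta>0$ such that $\Phi_n\ge\Phi(0)+1$ when $|\beta|=R$, $|g|\le\eta R$ and $n$ is large. Convexity along rays then gives $\Phi_n\ge\Phi(0)+|\beta|/R$ when $|\beta|\ge R$ and $|g|\le\eta|\beta|$. Elsewhere $|\beta|\le R+|g|/\eta$, and we use an affine minorant of $\Phi$. Altogether, for large $n$,
\[
\Phi_n(\beta,g)\ge|\beta|/R-C(1+|g|).
\]
On a finite set containing $\X$, write $g=C_n^{1/2}\zeta$, where $C_n$ is the matrix of $c_n$ and $\zeta$ is standard normal. The unnormalised posterior density of $(\beta,\zeta)$ is
\[
\exp\big(-\Phi_n(\beta,C_n^{1/2}\zeta)-\tfrac12\beta^\top K_n^{-1}\beta-\tfrac12|\zeta|^2\big).
\]
By lemma \ref{lem:criterion}(b) it tends pointwise to the corresponding density for $\SPM{l}{\V}$. It is at most $\exp(-|\beta|/R+C'(1+|\zeta|)-|\zeta|^2/2)$. Dominated convergence therefore applies to every continuous function of polynomial growth of the values of $f$ on that finite set.
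\end{proof}

For logistic or probit classification with labels $y_i=\pm1$, the hypothesis says that no non-zero $v\in\V$ satisfies $y_iv(x_i)\ge0$ for all $i$.

\section{Results in the general stationary case}
\label{sec:general}

\subsection{Preliminaries and notation}

Three new effects appear in general. The tail of $\mu$ may favour some directions, which the angular measure $\Theta$ records. Polynomials of the same degree may have variances of different orders, so a matrix condition is needed. Finally the Wronskian may be singular, and then some polynomials never enter the limit. To account for this last effect we set, when $U_j(\infty)<\infty$,
\[
\HH_j=\operatorname{range}\Wb_j ,
\]
seen as a space of homogeneous polynomials of degree $j$. These spaces are the analogue, for the support of $\mu$, of the least spaces of de Boor and Ron \cite{dBR}. If no non-zero polynomial vanishes on that support (for instance if $\mu$ has a density), then $\Wb_j$ is positive definite and $\HH_0\oplus\dots\oplus\HH_j=\PP_j$.

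\subsection{Main result}

\begin{theorem}\label{thm:main}
Let $\kappa$ be a continuous stationary kernel on $\R^d$ whose spectral measure has infinite support, and let $\gamma$ be any gain. Then $\gamma k_\eps$ has a flat limit if and only if there is an integer $m\ge0$ for which three conditions hold as $\eps\to0$.
\begin{enumerate}[(A)]
\item Either $m=0$, or $U_{m-1}(\infty)<\infty$ and $\gamma\eps^{2m-2}\to\infty$.
\item With $S_\eps=\gamma\eps^{2m}\Wb_m(1/\eps)$, the matrix $(I+S_\eps)^{-1}$ converges to a limit $\Pi$.
\item One of the following holds:
\begin{enumerate}
\item[(C1)] $\gamma a_{m+1}\to0$;
\item[(C2)] $\mu$ is regularly varying with exponent $2s>0$ and angular measure $\Theta$, where $\lfloor s\rfloor=m$, and $\gamma G(1/\eps)\to c\in(0,\infty)$.
\end{enumerate}
\end{enumerate}
The flat limit is then $\SPM{l}{\V}$, with
\begin{align}
\V&=\HH_0\oplus\dots\oplus\HH_{m-1}\oplus\ker\Pi,\label{eq:V}\\
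l(x,y)&=x_{[m]}^\top(\Pi^+-I)\,y_{[m]}+c\int\varphi_s\big(\theta\cdot(x-y)\big)\,d\Theta(\theta).\label{eq:l}
\end{align}
Here $\Pi^+$ is the pseudo-inverse, and the integral is omitted under (C1).
\end{theorem}

\begin{proof}
Sufficiency is proved in appendix \ref{app:suff}. We split the process into a random polynomial of degree $m$ and a remainder, show that the two decorrelate, and apply lemma \ref{lem:criterion}(c). Necessity is proved in appendix \ref{app:nec}. There we show that $\V$ consists of polynomials, and use the convergence of predictions to bound $\mu_\eps$ at high and then at low frequencies. Compactness and scaling then give the three conditions.
\end{proof}

For the power gains used in \cite{BATU} the theorem takes a simpler form.

\begin{corollary}\label{cor:power}
Let $\gamma=\eps^{-p}$ with $p\ge0$ real, and let $m=\lfloor p/2\rfloor$.
\begin{enumerate}
\item Suppose $p\ne2m$. A flat limit exists if and only if either $T^pG(T)\to0$, or $\mu$ is regularly varying and $T^pG(T)\to c\in(0,\infty)$. Then $\V=\HH_0\oplus\dots\oplus\HH_m$. In the first case $l=0$, and in the second $l=c\int\varphi_{p/2}(\theta\cdot(x-y))\,d\Theta$.
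\item If $p=2m$ and $U_m(\infty)<\infty$, the flat limit is $\big(x_{[m]}^\top\Wb_my_{[m]};\,\HH_0\oplus\dots\oplus\HH_{m-1}\big)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Necessity in part 1 follows from (C), since $G(1/\eps)\le a_j(\eps)$ for all $j$. Conversely, each hypothesis gives $U_m(\infty)<\infty$, and hence (A). If $T^pG(T)\to0$, which is also the case in part 2, then (C1) follows from
\[
a_{m+1}=(2m+2)\,\eps^{2m+2}\int_0^{1/\eps}t^{2m+1}G(t)\,dt .
\]
Otherwise (C2) holds with $2s=p$. By lemma \ref{lem:schur}(a), $S_\eps\to\Wb_m$ in part 2, while in part 1 the matrix $(I+S_\eps)^{-1}$ tends to the orthogonal projector onto $\ker\Wb_m$.
\end{proof}

For integer $p$ and analytic radial kernels with invertible Wronskians, these are the limits found in \cite{BATU}.\footnote{For odd $p<2r-1$, the degree printed in \cite[theorem 6.2]{BATU} is one less than ours. Ours agrees with lemma 6.1 of that paper, from which the theorem is derived.}

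\subsection{Examples}

\begin{example}[Additive splines]
Let $\kappa(x)=\prod_j\kappa_1(x_j)$, where $\kappa_1$ is the univariate Mat\'ern kernel of smoothness $s$, and let $\gamma=\eps^{-2s}$. A product of identical symmetric laws with power tails is regularly varying, with $\Theta$ uniform on the $2d$ signed coordinate vectors \cite[\S6.5]{Resnick}. For $s\notin\ZZ$, corollary \ref{cor:power} gives the limit
\[
\Big(c'\sum_{j=1}^d\varphi_s(x_j-y_j);\ \PP_{\lfloor s\rfloor}\Big),\qquad c'>0 .
\]
So a product kernel turns into an additive model, with interactions only in its polynomial part.

Now let $s=m$ be an integer. For $|\alpha|,|\beta|\le m$, the entry $\langle\psi_\alpha,\psi_\beta\rangle_T$ converges as $T\to\infty$, unless $x^\alpha=x^\beta=x_j^m$ for some $j$, in which case it tends to infinity. Hence (B) holds and $\V=\PP_{m-1}\oplus\mspan\{x_1^m,\dots,x_d^m\}$. The mixed monomials of degree $m$ remain penalised. For $m,d\ge2$, both terms of eq.~\eqref{eq:l} are thus present at once.
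\end{example}

\begin{example}[Harmonic polynomials]
Let $d=2$ and $\kappa(x)=J_0(|x|)$, one of the oscillatory kernels of \cite{FLW}. It is radial and analytic, but $\mu$ is uniform on a circle and the Wronskian is singular. We have $h\in\ker\Wb_j$ exactly when $|\omega|^2$ divides $\sum h_\alpha\omega^\alpha/\alpha!$. The orthogonal complement $\HH_j$ therefore consists of the harmonic polynomials of degree $j$. With $\gamma=\eps^{-2m-1}$, the limit is least-squares regression on the harmonic polynomials of degree at most $m$.
\end{example}

\begin{remark}
The assumption of infinite support cannot be dropped. For $\kappa(x)=\cos x$ and $\gamma=e^{1/\eps}$, lemma \ref{lem:criterion}(c) gives the flat limit $\SPM{0}{\PP_1}$, although (C) fails.
\end{remark}

\section{Conclusion}

Every flat limit of a stationary kernel of infinite rank has at most three parts: unpenalised polynomials, penalised polynomials of a single degree, and a self-similar spline. The spline is present only when the spectral measure is regularly varying, and it inherits the angular distribution of the tail.

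The classification concerns continuous limit models with a finite-dimensional unpenalised space, on fixed unisolvent designs. Allowing that space to be infinite-dimensional should reveal further limits of product kernels at higher gains, presumably interaction splines. We have not treated that case, nor non-stationary kernels, nor error bounds that are uniform in the design.

\section{Appendix}

\subsection{Three lemmas}

\begin{lemma}\label{lem:schur}
Let $j\ge0$, and if $j\ge2$ assume $U_{j-2}(\infty)<\infty$. Let $T\to\infty$.
\begin{enumerate}[(a)]
\item If $U_j(\infty)<\infty$, then $(1-o(1))\Wb_j\preceq\Wb_j(T)\preceq\Wb_j$, and $\Wb_j\ne0$.
\item If $U_j(\infty)=\infty$, then $\Wb_j(T)=\big[\langle\psi_\alpha,\psi_\beta\rangle_T\big]_{|\alpha|=|\beta|=j}+o(U_j(T))$.
\end{enumerate}
In both cases there is $c_0>0$ with $\Tr\Wb_j(T)\ge c_0U_j(T)$ for large $T$.
\end{lemma}

\begin{proof}
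Let $\|\cdot\|$ be the norm of $L^2(\mu)$. On a finite-dimensional subspace we have $\|\phi1_{|\omega|>R}\|\le\eta(R)\|\phi\|$, with $\eta(R)\to0$ as $R\to\infty$. Applied to $\EE_j$, this gives the inequalities in (a). If $\Wb_j=0$, each monomial of degree $j$ agrees on the support of $\mu$ with a polynomial of degree less than $j$. By induction so does every polynomial, which is impossible on an infinite set.

For (b), let $|\beta|=j$. By parity, the projection of $\psi_\beta$ on $\EE_{j-1}$ for $\langle\cdot,\cdot\rangle_T$ lies in $\EE_{j-2}$, a subspace of $L^2(\mu)$. Let $\phi\in\EE_{j-2}$ with $\|\phi\|_T=1$. For large $T$ we have $\|\phi\|\le2$, and splitting the integral at $|\omega|=R$ gives
\[
|\langle\psi_\beta,\phi\rangle_T|\le\|\psi_\beta\|_R+2\eta(R)\,U_j(T)^{1/2}.
\]
Since $R$ is arbitrary and $U_j(T)\to\infty$, the projection has squared norm $o(U_j(T))$. This proves (b). The last claim follows from (a) and (b), because $\sum_{|\beta|=j}|\psi_\beta|^2$ is bounded below by a positive multiple of $|\omega|^{2j}$.
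\end{proof}

The second lemma is a standard argument from Karamata theory.

\begin{lemma}\label{lem:slow}
Let $j\ge1$. Suppose that $\liminf\gamma a_j>0$ and $G(1/\eps)/a_j(\eps)\to0$. Then $G(T)=o(T^{\eta-2j})$ for every $\eta>0$, and (A) holds with $m=j$.
\end{lemma}

\begin{proof}
Let $F(T)=T^{2j}a_j(1/T)=2j\int_0^Tt^{2j-1}G(t)\,dt$. Almost everywhere, $TF'(T)/F(T)=2jG(T)/a_j(1/T)$, which tends to $0$. Hence $F(T)=o(T^\eta)$ for every $\eta>0$. It follows that $G(T)\le a_j(1/T)=o(T^{\eta-2j})$, so that $U_{j-1}(\infty)<\infty$. Finally $\gamma\eps^{2j-2}=\gamma a_j/(\eps^2F(1/\eps))\to\infty$.
\end{proof}

The third is the classical Fourier representation of $\varphi_s$; compare \cite[ch.~8]{Wendland}.

\begin{lemma}\label{lem:spline}
Let $s>0$ and $m=\lfloor s\rfloor$. Let $\lambda$ be a functional and $\theta$ a unit vector such that $\hat\lambda(r\theta)=\O(r^{m+1})$ as $r\to0$. Then
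\[
2s\int_0^\infty|\hat\lambda(r\theta)|^2r^{-2s-1}dr=\sum\lambda_x\lambda_y\,\varphi_s\big(\theta\cdot(x-y)\big).
\]
\end{lemma}

\begin{proof}
Write $t=\theta\cdot(x-y)$. Then $|\hat\lambda(r\theta)|^2=\sum\lambda_x\lambda_y\cos rt$, and the hypothesis gives $\sum\lambda_x\lambda_yt^{2j}=0$ for $j\le m$. We may therefore subtract from $\cos rt$ any of its Taylor terms of degree at most $2m$.

If $s\notin\ZZ$ we subtract all of them. The integral of the result against $r^{-2s-1}dr$ is the Mellin transform $\Gamma(-2s)\cos(\pi s)|t|^{2s}$, which equals $\varphi_s(t)/(2s)$. If $s=m$ we subtract the term of degree $2m$ only for $r\le1$. The substitution $r'=r|t|$ moves this cut-off to $r'=|t|$, so the integral equals $Ct^{2m}-(-1)^mt^{2m}\log|t|/(2m)!$. This is $Ct^{2m}+\varphi_m(t)/(2m)$, and the first term sums to zero.
\end{proof}

\subsection{Proof of theorem \ref{thm:main}: sufficiency}
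\label{app:suff}

Assume (A) and (C). We prove the following statement, which is also needed for necessity.

\medskip\noindent
$(\ast)$ \emph{Along any sequence $\eps\to0$ on which $(I+S_\eps)^{-1}$ has a limit $\Pi$, we have $\gamma k_\eps\rightsquigarrow\SPM{l}{\V}$, with $\V$ and $l$ given by eqs.~\eqref{eq:V} and \eqref{eq:l}.}
\medskip

It is enough to find, in any subsequence, a further subsequence along which this holds. So we may assume that $S_\eps$ has orthonormal eigenvectors $h_{i,\eps}\to h_i$, with eigenvalues $\tau_{i,\eps}\to\tau_i\in[0,\infty]$. Then $\ker\Pi$ is spanned by the $h_i$ with $\tau_i=\infty$. On its orthogonal complement, $\Pi^+-I$ equals $\sum_{\tau_i<\infty}\tau_ih_ih_i^\top$.

We work in the real Hilbert space of functions $\phi\in L^2(\mu_\eps)$ with $\phi(-\omega)=\overline{\phi(\omega)}$. With $e_x(\omega)=e^{i\omega\cdot x}$ we have $\gamma k_\eps(x,y)=\langle e_x,e_y\rangle$. Put $\xi_\alpha=\psi_\alpha1_{|\omega|\le1}$, and define $r_x$ by
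\[
e_x=\sum_{|\alpha|\le m}x^\alpha\xi_\alpha+r_x,\qquad\text{so that}\quad|r_x(\omega)|\le C_x\min(1,|\omega|)^{m+1}.
\]

\subsubsection{The remainder}

Let $\mu_0=0$ under (C1), and $d\mu_0=2sc\,r^{-2s-1}dr\,d\Theta$ under (C2). In both cases $\mu_\eps\to\mu_0$ weakly on each set $\{|\omega|>\delta\}$, and
\begin{equation}\label{eq:small}
\lim_{\delta\to0}\ \limsup_{\eps\to0}\int_{|\omega|\le\delta}|\omega|^{2m+2}d\mu_\eps=0 .
\end{equation}
Under (C1) this is immediate. Under (C2), eq.~\eqref{eq:karamata} bounds the integral, for small $\eps$, by $C\delta^{2m+2}\gamma G(\delta/\eps)$. This tends to $Cc\,\delta^{2m+2-2s}$, and $s<m+1$. The function $r_x$ is bounded, and continuous off the unit sphere, which is $\mu_0$-null. Therefore
\begin{equation}\label{eq:remainder}
\langle r_x,r_y\rangle\to\int r_x\overline{r_y}\,d\mu_0 .
\end{equation}

\subsubsection{The polynomial part}

By (A), $\EE_{m-1}\subset L^2(\mu)$. Choose a set $B$ of multi-indices of degree less than $m$ such that, for each $j<m$, the $\psi_\alpha$ with $\alpha\in B$ and $|\alpha|\le j$ form a basis of $\EE_j$ modulo $\mu$-null functions. (If $m=0$, $B$ is empty.) The Gram matrix $W_B(T)$ of $(\psi_\alpha)_{\alpha\in B}$ for $\langle\cdot,\cdot\rangle_T$ has a positive definite limit as $T\to\infty$. Since
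\[
\langle\xi_\alpha,\xi_\beta\rangle=\gamma\eps^{|\alpha|+|\beta|}\langle\psi_\alpha,\psi_\beta\rangle_{1/\eps},
\]
the smallest eigenvalue of the Gram matrix of $(\xi_\alpha)_{\alpha\in B}$ is at least a positive constant times $\gamma\eps^{2m-2}$. By (A) it tends to infinity.

For $|\beta|<m$ we have $\psi_\beta=\sum t_{\alpha\beta}\psi_\alpha$ $\mu$-almost everywhere, the sum being over $\alpha\in B$ with $|\alpha|\le|\beta|$. After rescaling, $\xi_\beta=\sum\eps^{|\beta|-|\alpha|}t_{\alpha\beta}\xi_\alpha$. For $\alpha\in B$, put $p_\alpha(x)=\sum_{|\beta|=|\alpha|}t_{\alpha\beta}x^\beta$.

The $p_\alpha$ of degree $j$ form a basis of $\HH_j$. Indeed, let $Y$ be the matrix $(t_{\alpha\beta})$ with $\alpha\in B$ and $|\alpha|=|\beta|=j$. It contains an identity block, so its rows are independent. Moreover $\Wb_j=Y^\top Y'Y$, where $Y'$ is the principal submatrix of $\Wb_j$ indexed by $B$. By the choice of $B$, $Y'$ is positive definite, so $\Wb_j$ has the same range as $Y^\top$.

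For $|\beta|=m$, orthogonal projection gives
\[
\xi_\beta=\tilde\xi_\beta+\sum_{\alpha\in B}\eps^{m-|\alpha|}t_{\alpha\beta}(\eps)\,\xi_\alpha,\qquad
\big(t_{\alpha\beta}(\eps)\big)_{\alpha\in B}=W_B(1/\eps)^{-1}\big(\langle\psi_\alpha,\psi_\beta\rangle_{1/\eps}\big)_{\alpha\in B}.
\]
The $\tilde\xi_\beta$ are orthogonal to the $\xi_\alpha$ with $\alpha\in B$, and their Gram matrix is $S_\eps$. The coefficients $t_{\alpha\beta}(\eps)$ are bounded. Indeed, $\langle\psi_\alpha,\psi_\beta\rangle_{1/\eps}$ vanishes by parity if $|\alpha|=m-1$, and otherwise it is a truncated moment of order at most $2m-2$.

Let $\zeta_i=\sum_\beta(h_{i,\eps})_\beta\,\tilde\xi_\beta$. The $\zeta_i$ are orthogonal, with $\|\zeta_i\|^2=\tau_{i,\eps}$, and we have obtained
\begin{equation}\label{eq:decomp}
e_x=\sum_{\alpha\in B}\big(p_\alpha(x)+\O(\eps)\big)\xi_\alpha+\sum_ih_{i,\eps}(x)\,\zeta_i+r_x .
\end{equation}

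\subsubsection{The two parts decorrelate}

Consider the family made of the $\xi_\alpha$ with $\alpha\in B$ and the $\zeta_i$ with $\tau_i>0$. We claim that the projection of $r_x$ on its span tends to $0$ in norm.

Each member of the family is $1_{|\omega|\le1}$ times an element of $\EE_m$ with bounded coefficients, and the Gram matrix of the family is bounded below. So a unit vector in the span has the form $q_\eps1_{|\omega|\le1}$, where $q_\eps\in\EE_m$ has bounded coefficients. We must show that $\langle r_x,q_\eps1_{|\omega|\le1}\rangle\to0$, and we may assume that $q_\eps\to q$.

Weak convergence on annuli gives $\int_{|\omega|\le1}|q|^2d\mu_0\le1$. Under (C2), $\int_0^1r^{2j-2s-1}dr=\infty$ for all $j\le m$. So the polynomial $r\mapsto q(r\theta)$ must vanish identically for $\Theta$-almost all $\theta$. Thus $q=0$ $\mu_0$-almost everywhere, which is trivially true under (C1) as well. Hence $\int_{\delta<|\omega|\le1}|q_\eps|^2d\mu_\eps\to0$ for every $\delta>0$. Since $\|r_x\|$ is bounded, the Cauchy--Schwarz inequality gives
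\[
|\langle r_x,q_\eps1_{|\omega|\le1}\rangle|\le o(1)+C_x\Big(\int_{|\omega|\le\delta}|\omega|^{2m+2}d\mu_\eps\Big)^{1/2}.
\]
The claim now follows from eq.~\eqref{eq:small}.

\subsubsection{Final step, the limit model}

Let $\chi$ be the family made of the $\xi_\alpha$ with $\alpha\in B$ and the $\zeta_i$ with $\tau_i=\infty$. Its Gram matrix $A_\eps$ is block diagonal, and $A_\eps^{-1}\to0$. The projection of $r_x$ on the span of $\chi$ tends to $0$ in norm, so its coordinates in $\chi$ tend to $0$ as well. Let $r'_x$ be $r_x$ minus this projection. Eq.~\eqref{eq:decomp} becomes
\[
e_x=v_\eps(x)^\top\chi+g_x,\qquad g_x=\sum_{\tau_i<\infty}h_{i,\eps}(x)\,\zeta_i+r'_x .
\]
Here $g_x$ is orthogonal to $\chi$. The vector $v_\eps$ tends pointwise to the basis of $\V$ formed by the $p_\alpha$ and the $h_i$ with $\tau_i=\infty$. For $\tau_i<\infty$ we have $\langle\zeta_i,r_x\rangle\to0$, by the claim if $\tau_i>0$ and by Cauchy--Schwarz if $\tau_i=0$. With eq.~\eqref{eq:remainder}, this gives
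\[
\langle g_x,g_y\rangle\to l'(x,y):=\sum_{\tau_i<\infty}\tau_ih_i(x)h_i(y)+\int r_x\overline{r_y}\,d\mu_0 .
\]
The kernel $l'$ is continuous and positive semi-definite, and lemma \ref{lem:criterion}(c) gives $\gamma k_\eps\rightsquigarrow\SPM{l'}{\V}$.

It remains to check that $l'[\lambda]=l[\lambda]$ for $\lambda\perp\V$. The polynomial terms agree, which settles (C1). Under (C2), lemma \ref{lem:gamma}(b) gives $\lambda_\eps\to\lambda$ with $\int|\hat\lambda_\eps|^2d\mu_\eps$ bounded. Since $\hat\lambda_\eps\to\hat\lambda$ uniformly, weak convergence gives $\int|\hat\lambda|^2d\mu_0<\infty$. As $s\ge m$, this forces $\hat\lambda(r\theta)=\O(r^{m+1})$ for $\Theta$-almost all $\theta$. So $\sum\lambda_xr_x=\hat\lambda$ $\mu_0$-almost everywhere, and lemma \ref{lem:spline} identifies $\int|\hat\lambda|^2d\mu_0$ with the second term of $l[\lambda]$. This proves $(\ast)$.\qed

\subsection{Proof of theorem \ref{thm:main}: necessity}
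\label{app:nec}

Suppose that $\gamma k_\eps$ has flat limit $\SPM{l}{\V}$. If $\V=\{0\}$, taking $\X=\emptyset$ shows that $\gamma$ has a finite limit. Then (A), (B) and (C1) hold with $m=0$. From now on $\V\ne\{0\}$.

\subsubsection{The space $\V$ consists of polynomials}

By stationarity and the uniqueness in lemma \ref{lem:gamma}, $\V$ is invariant under translations. Fix $t>0$ and let $\V_t=\{v(t\,\cdot):v\in\V\}$. The families $\gamma(\eps)k_{t\eps}$ and $\gamma(t\eps)k_{t\eps}$ have limits with spaces $\V_t$ and $\V$. Along some sequence $\eps\to0$, one of the two gains is always at least as large as the other. By lemma \ref{lem:gamma}, the annihilator of each space is the set of limits of functionals of bounded variance. So one annihilator contains the other. The two spaces have the same dimension, and hence $\V_t=\V$.

Convolution with a narrow smooth mollifier maps $\V$ into itself and is close to the identity, so it is onto. Thus $\V$ consists of smooth functions, and it is invariant under each $\partial_j$. Dilation by $2$ conjugates $\partial_j$ to $2\partial_j$ on $\V$, so $\partial_j$ is nilpotent there. Hence $\V$ consists of polynomials. Let $D$ be their largest degree, and let $M=D+1$.

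\subsubsection{High frequencies}

We show that along any sequence $\eps_n\to0$,
\begin{equation}\label{eq:tight}
\limsup_n\mu_{\eps_n}\{|\omega|>\delta\}<\infty\quad\text{for all }\delta>0,\qquad
\lim_{T\to\infty}\limsup_n\mu_{\eps_n}\{|\omega|>T\}=0 .
\end{equation}
We use the notation of lemma \ref{lem:criterion}. Fix $\eta>0$. The function $l_\Z(x,x)$ is continuous and vanishes on $\Z$, so it is less than $\eta$ on some ball. By Egorov's theorem, this ball has a subset $E$ of positive measure on which $u_n(x)\to u(x)$ and $c_n(x,x)\to l_\Z(x,x)$ uniformly. Give $E$ the normalised Lebesgue measure.

Let $\Delta(\omega)$ be the distance in $L^2(E)$ from $x\mapsto e^{i\omega\cdot x}$ to the complex span of $\V$. The function $\Delta$ is continuous. It is positive for $\omega\ne0$, because a non-zero analytic function cannot vanish on a set of positive measure. It tends to $1$ at infinity by the Riemann--Lebesgue lemma. Now
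\[
c_n(x,x)=\int\Big|e^{i\omega\cdot x}-\sum_{z\in\Z}u_{n,z}(x)e^{i\omega\cdot z}\Big|^2d\mu_{\eps_n}(\omega).
\]
Let $d_n=\sum_z\|u_{n,z}-u_z\|_{L^2(E)}$, which tends to $0$. Integrating over $x\in E$ gives
\[
\limsup_n\int\big(\Delta(\omega)-d_n\big)_+^2\,d\mu_{\eps_n}(\omega)\le\eta .
\]
The first part of \eqref{eq:tight} follows, because $\Delta$ has a positive lower bound on $\{|\omega|>\delta\}$. For large $T$ we have $\Delta\ge\frac12$ on $\{|\omega|>T\}$, so that $\limsup_n\mu_{\eps_n}\{|\omega|>T\}\le4\eta$. This gives the second part.

\subsubsection{Condition (A) holds with $m=D$}

Suppose $D\ge1$. Some functional annihilates $\PP_{D-1}$ but not $\V$. Lemma \ref{lem:gamma}(a) and eq.~\eqref{eq:upper} then give $\gamma a_D\to\infty$. On the other hand $\gamma G(1/\eps)=\mu_\eps\{|\omega|>1\}$ is bounded as $\eps\to0$, by \eqref{eq:tight}. Lemma \ref{lem:slow} yields (A) with $m=D$, together with
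\begin{equation}\label{eq:tailbound}
G(T)=o(T^{\eta-2D})\quad\text{for all }\eta>0 .
\end{equation}
Both statements are trivial if $D=0$.

\subsubsection{Low frequencies}

For each $\beta$ of degree $M$, choose a functional $\lambda^\beta$ with $\lambda^\beta(x^\beta)=1$ that annihilates every other monomial of degree at most $M$. Then $\lambda^\beta\perp\V$. Lemma \ref{lem:gamma}(b) gives $\lambda^\beta_\eps\to\lambda^\beta$ with $\gamma k_\eps[\lambda_\eps^\beta]\to l[\lambda^\beta]$. By Taylor's formula there are $q_{\beta,\eps}\in\EE_{M-1}$ such that, for $|\omega|\le\delta\le1$,
\[
|\hat\lambda^\beta_\eps(\omega)-\psi_\beta(\omega)-q_{\beta,\eps}(\omega)|\le(C\delta+o(1))\,|\omega|^M .
\]
Here $C$ does not depend on $\delta$, and $o(1)$ is uniform in $\omega$. Put
\[
N_\eps=\int_{|\omega|\le\delta}|\omega|^{2M}d\mu_\eps=\gamma\eps^{2M}U_M(\delta/\eps).
\]
If $M\ge2$, the previous step gives $U_{M-2}(\infty)<\infty$. So lemma \ref{lem:schur} applies with $j=M$, and for small $\eps$,
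\begin{align*}
c_0N_\eps\le\gamma\eps^{2M}\Tr\Wb_M(\delta/\eps)
&\le\sum_\beta\int_{|\omega|\le\delta}|\psi_\beta+q_{\beta,\eps}|^2d\mu_\eps\\
&\le2\sum_\beta\gamma k_\eps[\lambda^\beta_\eps]+(C'\delta^2+o(1))N_\eps .
\end{align*}
Fix $\delta$ such that $C'\delta^2\le c_0/2$. Then
\begin{equation}\label{eq:low}
\limsup_{\eps\to0}N_\eps\le\frac4{c_0}\sum_{|\beta|=M}l[\lambda^\beta].
\end{equation}

\subsubsection{Convergence of the rescaled spectral measures}

By \eqref{eq:tight} and \eqref{eq:low}, the measures $\min(1,|\omega|)^{2M}\mu_\eps$ are bounded and tight along any sequence $\eps\to0$. So along a subsequence there is a symmetric measure $\mu_0$ on $\R^d\setminus\{0\}$, with $\int\min(1,|\omega|)^{2M}d\mu_0<\infty$, such that
\begin{equation}\label{eq:weak}
\int\phi\,d\mu_\eps\to\int\phi\,d\mu_0\quad\text{for all bounded continuous $\phi$ that are $o(|\omega|^{2M})$ at $0$.}
\end{equation}
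We show that $\mu_0$ does not depend on the subsequence. Let $\lambda\perp\PP_M$. Lemma \ref{lem:gamma}(a) and eq.~\eqref{eq:weak} give $l[\lambda]\le\int|\hat\lambda|^2d\mu_0$. For the converse, take $\lambda_\eps$ from lemma \ref{lem:gamma}(b), and let $0\le\phi\le1$ be continuous and vanish near $0$. Since $\hat\lambda_\eps\to\hat\lambda$ uniformly,
\[
\int\phi|\hat\lambda|^2d\mu_0=\lim\int\phi|\hat\lambda_\eps|^2d\mu_\eps\le l[\lambda].
\]
Hence $l[\lambda]=\int|\hat\lambda|^2d\mu_0$ for all $\lambda\perp\PP_M$.

Polarising between $\lambda$ and its translates, we see that $l$ determines $\int\cos(\omega\cdot x)|\hat\lambda|^2d\mu_0$ for all $x$. It therefore determines the finite symmetric measure $|\hat\lambda|^2\mu_0$. We may take $\hat\lambda=(e^{i\omega\cdot y}-1)^{M+1}$, and these functions have no common zero other than $0$ as $y$ varies. So $l$ determines $\mu_0$, and \eqref{eq:weak} holds as $\eps\to0$ without passing to a subsequence.

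\subsubsection{Condition (C)}

\emph{Suppose first that $\mu_0\ne0$.} For $t>0$ and $\phi$ as in \eqref{eq:weak},
\[
\int\phi(t\omega)\,d\mu_\eps(\omega)=\frac{\gamma(\eps)}{\gamma(t\eps)}\int\phi\,d\mu_{t\eps}.
\]
Choose $\phi$ with compact support away from $0$ and $\int\phi\,d\mu_0>0$. The identity shows that $\gamma(\eps)/\gamma(t\eps)$ has a finite limit $\varrho(t)$, which is continuous in $t$. It then shows that $\int\phi(t\omega)\,d\mu_0=\varrho(t)\int\phi\,d\mu_0$ for every $\phi$ as in \eqref{eq:weak}. The function $\varrho$ is multiplicative and $\varrho(1)=1$, so $\varrho(t)=t^{2s}$ for some real $s$.

Thus $\mu_0$ is homogeneous. Since it integrates $\min(1,|\omega|)^{2M}$, we have $0<s<M$. Hence $d\mu_0=2sc\,r^{-2s-1}dr\,d\Theta$ for some $c>0$ and some probability measure $\Theta$. Spheres are $\mu_0$-null, so $\mu_\eps\to\mu_0$ weakly on each set $\{|\omega|>\delta\}$. In particular $\gamma G(1/\eps)\to c$, and $\mu$ is regularly varying with exponent $2s$. Eq.~\eqref{eq:tailbound} gives $s\ge D$. So (A) and (C2) hold with $m=D$.

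\emph{Suppose now that $\mu_0=0$.} Eq.~\eqref{eq:weak} gives $\gamma a_{M+1}\to0$. It follows that $\gamma G(1/\eps)\to0$ and $\gamma a_M=N_\eps+o(1)$. If all the $l[\lambda^\beta]$ vanish, eq.~\eqref{eq:low} gives $\gamma a_M\to0$, so (A) and (C1) hold with $m=D$. If some $l[\lambda^\beta]$ is positive, lemma \ref{lem:gamma}(a) and eq.~\eqref{eq:upper} give $\liminf\gamma a_M>0$. Lemma \ref{lem:slow} then applies with $j=M$, so (A) and (C1) hold with $m=M$.

\subsubsection{Condition (B)}

We now have (A) and (C) for some $m$. The matrices $(I+S_\eps)^{-1}$ are bounded, and we let $\Pi$ be any of their limit points. By $(\ast)$ and the uniqueness in lemma \ref{lem:gamma}, eq.~\eqref{eq:V} holds, and eq.~\eqref{eq:l} holds on functionals $\lambda\perp\V$. The first equation determines $\ker\Pi$. As $\lambda$ runs over the functionals that annihilate $\V$, the vector $\lambda(x_{[m]})$ runs over all of $(\ker\Pi)^\perp$. So the second equation determines $\Pi^+$ on that subspace. The limit point is therefore unique, which is (B).\qed

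\subsection{Proof of theorem \ref{thm:iso}}
\label{app:iso}

A polynomial that vanishes on infinitely many concentric spheres is zero. So each $\Wb_j$ that exists is positive definite. Assume (A) for some $m$. By lemma \ref{lem:schur}, $\Wb_m(T)/U_m(T)$ tends to a matrix $J$. It equals $\Wb_m/U_m(\infty)$ if $U_m(\infty)<\infty$, and otherwise
\begin{equation}\label{eq:sphere}
x_{[m]}^\top Jy_{[m]}=\frac1{(m!)^2}\int(\theta\cdot x)^m(\theta\cdot y)^m\,d\Theta(\theta),
\end{equation}
with $\Theta$ uniform. In both cases $J$ is positive definite. Up to a positive factor, \eqref{eq:sphere} is the part of $(-1)^m|x-y|^{2m}$ that has degree $m$ in each variable. The other parts vanish on functionals $\lambda\perp\PP_{m-1}$.

Put $t_\eps=\gamma\eps^{2m}U_m(1/\eps)$, so that $S_\eps=t_\eps(J+o(1))$. Then (B) holds if and only if $t_\eps$ has a limit $t\in[0,\infty]$. In that case $\Pi=(I+tJ)^{-1}$, read as $0$ if $t=\infty$. Under (C1) we have $t_\eps=\gamma a_m+o(1)$. Under (C2) we have $t_\eps\to\infty$, since $t_\eps\ge\int_{\delta<|\omega|\le1}|\omega|^{2m}d\mu_\eps$ for every $\delta$, and $\int_0^1r^{2m-2s-1}dr=\infty$.

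Each of the four cases now satisfies the conditions of theorem \ref{thm:main}. In case 1 take $m=0$. In cases 2 and 3, (A) is trivial if $m=0$ and follows from lemma \ref{lem:slow} otherwise, since $G(1/\eps)\le a_{m+1}$. In case 4 take $m=\lfloor s\rfloor$; then (A) follows from $G(T)=T^{-2s+o(1)}$. The limits are read from eqs.~\eqref{eq:V} and \eqref{eq:l}. In case 4, the average of $\varphi_s(\theta\cdot(x-y))$ over the sphere is a positive multiple of $\varphi_s(|x-y|)$. For integer $s$ there is an additional multiple of $|x-y|^{2s}$, which vanishes on functionals $\lambda\perp\PP_s$.

Conversely, assume (A), (B) and (C). Under (C2) we are in case 4. Under (C1), $\gamma a_m\to t$. We are in case 2 if $t=\infty$, in case 3 if $0<t<\infty$, and in case 1 if $t=0$ and $m=0$. If $t=0$ and $m\ge1$, then (A) gives $\gamma a_{m-1}\ge\gamma\eps^{2m-2}U_{m-1}(1/\eps)\to\infty$, which is case 2 with $m-1$ in place of $m$.\qed

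\subsection{Proof of proposition \ref{prop:rate}}
\label{app:rate}

Let $m=\lfloor s\rfloor$. Put $\ell_\eps=1$ if $s\notin\ZZ$, and $\ell_\eps=\log(1/\eps)$ if $s\in\ZZ$. For small $\eps$, $\rho$ is the larger of
\[
\rho_1=\eps^{2s-2m}/\ell_\eps\qquad\text{and}\qquad\rho_2=\eps^{2m+2-2s}.
\]

\subsubsection{Upper bound}

The series for $\mathcal K_s$ \cite[eqs.~10.25.2, 10.27.4, 10.31.1]{DLMF} give, for fixed $x$,
\[
\kappa(\eps x)=P(\eps x)+b\,\varphi_s(\eps|x|)+\O(\eps^{2m+2}\ell_\eps),
\]
where $b>0$ and $P$ is a polynomial of degree at most $2m$. If $s\notin\ZZ$ then $\varphi_s(\eps t)=\eps^{2s}\varphi_s(t)$. If $s=m$ there is an additional term $\ell_\eps(-1)^m(\eps t)^{2m}/\Gamma(2m)$. Thus
\[
\gamma k_\eps(x,y)=\sum_{|\alpha|,|\beta|\le2m}\eps^{|\alpha|+|\beta|-2s}F_{\alpha\beta}\,x^\alpha y^\beta+b\,\varphi_s(|x-y|)+\O(\rho_2\ell_\eps),
\]
with a symmetric matrix $F=\O(\ell_\eps)$. Split the indices into block 1 (degree at most $m$) and block 2 (the rest).

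If $s\notin\ZZ$, then $F_{11}$ is the Wronskian of order $m$, which is positive definite because $\mu$ has a density. If $s=m$, then $F_{11}$ is a fixed matrix whose leading block is the Wronskian of order $m-1$, plus a term in the diagonal block of degree $m$. That term is a positive multiple of $\ell_\eps J$, with $J$ as in eq.~\eqref{eq:sphere}. In both cases, for small $\eps$, $F_{11}$ is positive definite and $F_{11}^{-1}$ is bounded. The diagonal block of degree $m$ in $F_{11}^{-1}$ is $\O(1/\ell_\eps)$.

Let $x_{(i)}$ be the vector of monomials in block $i$, and let $\Lambda_i$ be the diagonal matrix of the corresponding powers $\eps^{|\alpha|}$. Completing the square gives a decomposition as in lemma \ref{lem:criterion}(c), with
\[
A_\eps=\eps^{-2s}\Lambda_1F_{11}\Lambda_1,\qquad v_\eps(x)=x_{(1)}+\Lambda_1^{-1}F_{11}^{-1}F_{12}\Lambda_2x_{(2)},
\]
\[
l_\eps(x,y)=b\,\varphi_s(|x-y|)+\eps^{-2s}x_{(2)}^\top\Lambda_2(F_{22}-F_{21}F_{11}^{-1}F_{12})\Lambda_2y_{(2)}+\O(\rho_2\ell_\eps).
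\]
Here $A_\eps^{-1}=\O(\rho_1)$, $v_\eps(x)-x_{(1)}=\O(\eps\ell_\eps)$ and $l_\eps-b\varphi_s=\O(\rho_2\ell_\eps^2)$. All three are $\O(\rho)$. So eq.~\eqref{eq:saddle-n} is an $\O(\rho)$ perturbation of the invertible system \eqref{eq:saddle}, which proves the upper bound.

\subsubsection{Lower bound}

Choose $x$ such that $\pi_x$ does not annihilate $\PP_{m+1}$. This is possible because a monomial of degree $m+1$ differs from its interpolant in $\PP_m$. Let $\mathrm{err}$ be the largest difference described in the proposition, and let $K_\eps$ and $c_\eps$ be as in section \ref{sec:equiv}, for the kernel $\gamma k_\eps$.

By eq.~\eqref{eq:onZ}, the weights at the points of $\Z$ form the matrix $(I+K_\eps^{-1})^{-1}$. The variance at $x$ is $c_\eps(x,x)+w^\top(I+K_\eps^{-1})w$, where $w$ is the vector of weights at $x$. Hence
\[
\|K_\eps^{-1}\|=\O(\mathrm{err}),\qquad l_\Z(x,x)-c_\eps(x,x)=\O(\mathrm{err}).
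\]
Some non-zero functional supported on $\Z$ annihilates $\PP_{m-1}$. By eq.~\eqref{eq:upper} and example \ref{ex:matern}, its variance is $\O(\gamma a_m)=\O(1/\rho_1)$. So $\|K_\eps^{-1}\|\ge c\rho_1$.

Finally, $\mu_\eps$ has density $(\eps^2+|\omega|^2)^{-s-d/2}$. This is everywhere less than the density $|\omega|^{-2s-d}$ of $\mu_0$, and at most $2^{-s-d/2}$ times that density for $|\omega|\le\eps$. Since $c_\eps(x,x)\le\gamma k_\eps[\pi_x]$ and $l_\Z(x,x)=\int|\hat\pi_x|^2d\mu_0$,
\[
l_\Z(x,x)-c_\eps(x,x)\ge(1-2^{-s-d/2})\int_{|\omega|\le\eps}|\hat\pi_x(\omega)|^2|\omega|^{-2s-d}d\omega\ge c\rho_2 .
\]
The last step holds because the Taylor series of $\hat\pi_x$ starts in degree exactly $m+1$. Hence $\mathrm{err}\ge c'\max(\rho_1,\rho_2)$ for some $c'>0$.\qed

\begin{thebibliography}{99}

\bibitem{BATU} S.~Barthelm\'e, P.-O.~Amblard, N.~Tremblay and K.~Usevich. Gaussian process regression in the flat limit. arXiv:2201.01074, 2022. Section and theorem numbers refer to the arXiv text.

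\bibitem{BU} S.~Barthelm\'e and K.~Usevich. Spectral properties of kernel matrices in the flat limit. \emph{SIAM J. Matrix Anal. Appl.}, 42(1):17--57, 2021.

\bibitem{BGT} N.~H.~Bingham, C.~M.~Goldie and J.~L.~Teugels. \emph{Regular Variation}. Cambridge University Press, 1987.

\bibitem{dBR} C.~de Boor and A.~Ron. On multivariate polynomial interpolation. \emph{Constr. Approx.}, 6:287--302, 1990.

\bibitem{DalMaso} G.~Dal Maso. \emph{An Introduction to $\Gamma$-Convergence}. Birkh\"auser, 1993.

\bibitem{Dobrushin} R.~L.~Dobrushin. Gaussian and their subordinated self-similar random generalized fields. \emph{Ann. Probab.}, 7(1):1--28, 1979.

\bibitem{DF} T.~A.~Driscoll and B.~Fornberg. Interpolation in the limit of increasingly flat radial basis functions. \emph{Comput. Math. Appl.}, 43:413--422, 2002.

\bibitem{Feller} W.~Feller. \emph{An Introduction to Probability Theory and its Applications}, volume II, 2nd edition. Wiley, 1971.

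\bibitem{FLW} B.~Fornberg, E.~Larsson and G.~Wright. A new class of oscillatory radial basis functions. \emph{Comput. Math. Appl.}, 51:1209--1222, 2006.

\bibitem{GO} C.~J.~Geoga and M.~O'Neil. Linear-cost polyharmonic spline interpolation of arbitrary degree. arXiv:2608.11462, 2026.

\bibitem{Lamperti} J.~Lamperti. Semi-stable stochastic processes. \emph{Trans. Amer. Math. Soc.}, 104:62--78, 1962.

\bibitem{LMY} Y.~J.~Lee, C.~A.~Micchelli and J.~Yoon. On convergence of flat multivariate interpolation by translation kernels with finite smoothness. \emph{Constr. Approx.}, 40(1):37--60, 2014.

\bibitem{LYY} Y.~J.~Lee, G.~J.~Yoon and J.~Yoon. Convergence of increasingly flat radial basis interpolants to polynomial interpolants. \emph{SIAM J. Math. Anal.}, 39(2):537--553, 2007.

\bibitem{Matheron} G.~Matheron. The intrinsic random functions and their applications. \emph{Adv. Appl. Probab.}, 5:439--468, 1973.

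\bibitem{DLMF} F.~W.~J.~Olver et al., editors. \emph{NIST Handbook of Mathematical Functions}. Cambridge University Press, 2010.

\bibitem{Resnick} S.~I.~Resnick. \emph{Heavy-Tail Phenomena}. Springer, 2007.

\bibitem{SSH} J.~Shen, S.~Stoev and T.~Hsing. Tangent fields, intrinsic stationarity, and self-similarity. arXiv:2010.14715, 2020.

\bibitem{Song} G.~Song, J.~Riddle, G.~E.~Fasshauer and F.~J.~Hickernell. Multivariate interpolation with increasingly flat radial basis functions of finite smoothness. \emph{Adv. Comput. Math.}, 36:485--501, 2012.

\bibitem{Stein} M.~L.~Stein. \emph{Interpolation of Spatial Data: Some Theory for Kriging}. Springer, 1999.

\bibitem{UB} K.~Usevich and S.~Barthelm\'e. Computing asymptotic eigenvectors and eigenvalues of perturbed symmetric matrices. arXiv:2407.17047, 2024.

\bibitem{Wahba} G.~Wahba. \emph{Spline Models for Observational Data}. SIAM, 1990.

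\bibitem{Wendland} H.~Wendland. \emph{Scattered Data Approximation}. Cambridge University Press, 2005.

\end{thebibliography}

\end{document}
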